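\documentclass{amsart}
\usepackage{amsfonts}
\usepackage{amssymb}
\usepackage{amsmath}
\usepackage{amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{obs}[theorem]{Observation}
\newtheorem{question}{Question}
\newtheorem{fact}{Fact}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{remark}{Remark}

\newcommand{\fr}{\mbox{}^\smallfrown}
\newcommand{\om}{\omega}
\newcommand{\pcolon}{\colon\!\!\!\subseteq}
\newcommand{\subT}{\leq_{\rm subT}}
\newcommand{\nsubT}{\not\leq_{\rm subT}}
\newcommand{\eqsubT}{\equiv_{\rm subT}}
\newcommand{\dom}{{\rm dom}}
\newcommand{\conv}{{\downarrow}}
\newcommand{\dive}{{\uparrow}}
\newcommand{\D}{\mathcal{D}}

\title[A jump operator for the subTuring degrees]{A jump operator and the uniform Martin conjecture for the subTuring degrees}
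\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We construct a jump operator on the subTuring degrees, that is, on the realizability subtoposes of the effective topos.
It is arithmetically definable and uniformly degree invariant, it extends the Turing jump, and it strictly raises every degree.
We then prove the uniform Martin conjecture for this structure: under determinacy, the natural subTuring degrees are well-ordered, and the successor operation is our jump.
Every natural degree is either total or able to solve its own halting problem in the sense of Kihara and Ng.
The jump is not monotone, and this cannot be avoided: a single degree is fixed by all monotone inflationary extensions of the Turing jump.
This answers a question of Kihara and Ng.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Background}

The Turing jump plays two roles in degree theory.
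First, it is a definable way of passing from an arbitrary degree to a strictly larger one.
Second, it generates the degrees that occur in practice.
Such a degree can be relativized to any oracle, in a way that uniformly respects Turing equivalence.
By theorems of Steel \cite{Ste82} and Slaman--Steel \cite{SlSt88}, known together as the {\em uniform Martin conjecture}, the nontrivial degrees of this kind are well-ordered under determinacy, and the successor operation is the Turing jump; see also \cite{Bec88,MSS16}.
Jump operators have since been sought in other degree structures, and found in the enumeration degrees \cite{Coo84} and the Weihrauch degrees \cite{ALMMV}.

This article concerns computation with a partial oracle, where a query outside the domain of the oracle is never answered.
The model goes back to Sasso \cite{Sas75}.
If a reduction is only asked to compute some extension of the target function, the resulting degrees are the {\em subTuring degrees}.
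By a theorem of Faber--van Oosten \cite{FavO14}, they classify the realizability subtoposes of the effective topos.
Kihara and Ng \cite{KN24} began their systematic study and showed that they form a dense non-modular lattice.

Kihara and Ng also raised the problem of finding a jump, and explained why it is difficult.
A subTuring degree says almost nothing about the domains of its members, whereas the halting problem relative to $f$ decides the domain of $f$.
So the usual halting problem does not induce an operation on degrees.
They repaired this by leaving the halting problem undefined on computations that wait forever for the oracle.
The resulting operator $K$ is monotone and extends the Turing jump, but it has a fixed point.
They asked \cite[Question 1]{KN24} whether some uniformly inflationary, uniformly monotone and uniformly conservative operator is strict.

We show that the answer is negative, even without uniformity.
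However, monotonicity was required in \cite{KN24} in order to make the operator well defined on degrees, and we show that this can be achieved in another way.
The idea is to ask whether a program halts after it has been given an arbitrary reduction of the oracle to itself.
This question has enough invariance to be a question about a degree, and it still supports a diagonal argument.
The resulting operator plays both roles of the Turing jump: it raises every subTuring degree, and it is the successor operation on the natural ones.

The closest earlier work on natural degrees is that of Becker \cite{Bec88} and Kihara--Montalb\'an \cite{KiMo18}, who connect natural Turing and many-one degrees with Wadge degrees.
The theorem of \cite{KiMo18} allows values in any better quasi-order, and offers another route to the well-ordering part of our result.
We give a direct proof, using the game of \cite{Ste82}, because we need the representation it provides.
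The main new part of the classification is the identification of the successor with the jump.
It uses the category argument from Steel's proof of the separation theorem \cite{Ste81}.

\subsection{Summary of results}

In Section \ref{sec:monotone}, we show that every uniformly monotone inflationary operator has a fixed point (Proposition \ref{prop:tarski}).
We then show that the universal partial $\Pi^1_1$ function is a fixed point of every monotone inflationary extension of the Turing jump (Theorem \ref{thm:no-monotone}).

In Section \ref{sec:jump}, we construct the jump $J$.
We show that it is arithmetical, uniformly invariant, uniformly inflationary, uniformly conservative, and strict (Theorem \ref{thm:jump}).
Sections \ref{sec:monotone} and \ref{sec:jump} use no determinacy.

In Section \ref{sec:martin}, we prove the uniform Martin conjecture for functions from the Turing degrees to the subTuring degrees (Theorem \ref{thm:martin}).
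Under the axiom of determinacy, every uniformly invariant function is bounded or increasing on a cone.
The increasing ones are prewellordered, and the successor of $G$ is $J\circ G$.
Each of them is total or fixed by $K$.
The first nontotal one is the universal partial $\Pi^1_1$ function, at rank $\om_1$, and its successor is the hyperjump.

\section{Preliminaries}

\subsection{Notations}

We write $f\pcolon X\to Y$ for a partial function, and $f\subseteq g$ if $g$ extends $f$.
A partial function is {\em binary} if its values lie in $\{0,1\}$.
Finite strings of numbers are identified with their codes, $uv$ is the concatenation of $u$ and $v$, and $\varepsilon$ is the empty string.
For effective descriptive set theory, see \cite{Mos09}.

\subsection{Definition}

Let $\Phi_e[f]$ be the partial function computed by the $e$th oracle program with oracle $f\pcolon\om\to\om$.
Queries are made one at a time.
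If the program makes a query outside $\dom(f)$, the computation {\em gets stuck} and has no output.

\begin{definition}
We write $f\subT g$ if $f\subseteq\Phi_e[g]$ for some $e$, and call $e$ an {\em index} of the reduction.
\end{definition}

We use the following facts freely.
If $f\subseteq g$, a computation which does not get stuck with oracle $f$ runs in the same way with oracle $g$; in particular $\Phi_e[f]\subseteq\Phi_e[g]$.
Programs can be composed effectively.
The $s$-$m$-$n$ and recursion theorems hold, with indices independent of the oracle.
Two computations which never get stuck can be run in alternation.
Every $f$ is uniformly equivalent to a binary function, namely the one which, given $n\in\dom(f)$ and $m$, decides whether $f(n)=m$.

\subsection{Operators}

An {\em operator} is a map $M$ from partial functions on $\om$ to partial functions on $\om$.
We say that $M$ is
\begin{enumerate}
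\item {\em inflationary} if $f\subT M(f)$ for all $f$;
\item {\em monotone} if $f\subT g$ implies $M(f)\subT M(g)$;
\item {\em invariant} if $f\eqsubT g$ implies $M(f)\eqsubT M(g)$;
\item {\em conservative} if $M(f)\eqsubT f'$ for all total $f$;
\item {\em strict} if $M(f)\nsubT f$ for all $f$.
\end{enumerate}
Each of (1)--(4) holds {\em uniformly} if indices for the conclusion can be computed from indices for the hypothesis.
For (1) and (4), this means that fixed indices work for all $f$.
An operator is {\em arithmetical} if the relation $M(f)(n)=m$ is defined by an arithmetical formula in the graph of $f$.

Kihara and Ng \cite[Section 3.3]{KN24} consider two halting problems.
The total function $K_0(f)$ has value $1$ at $e$ if $\Phi_e[f](e)\conv$, and value $0$ otherwise.
The function $K(f)$ is the restriction of $K_0(f)$ to those $e$ for which $\Phi_e[f](e)$ does not get stuck.
For total $f$, both are the Turing jump.
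The operator $K$ is uniformly inflationary.
It is also uniformly monotone in a strong sense: from an index of $f\subT g$, composition of programs gives a computable $r$ with
\begin{equation}\label{eq:K}
K(f)\subseteq K(g)\circ r.
\end{equation}

\subsection{Realizability theory}

The following fact is not used in the proofs, but it gives them a second reading.
Let $K_1[f]$ be the partial combinatory algebra on $\om$ with application $(e,n)\mapsto\Phi_e[f](n)$.

\begin{fact}[{\cite[Corollary 2.11]{FavO14}; see also \cite{KN24}}]
Up to equivalence, the realizability subtoposes of the effective topos are the toposes ${\sf RT}(K_1[f])$.
The topos of $f$ is included in that of $g$ exactly when $g\subT f$.
\end{fact}

Thus, an invariant, inflationary, strict operator selects a proper realizability subtopos of each realizability subtopos of the effective topos.

\section{Monotone operators}\label{sec:monotone}

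We begin with the question of Kihara and Ng as it was posed.
Uniform monotonicity alone already rules out strictness.

\begin{prop}\label{prop:tarski}
If $M$ is uniformly monotone, then $M(f)\subseteq f$ for some $f$.
\end{prop}

\begin{proof}
All restrictions of $f$ reduce to $f$ by the same index.
So there is $c$ such that $g\subseteq f$ always implies $M(g)\subseteq\Phi_c[M(f)]$.
Hence $M^\ast(f)=\bigcup_{g\subseteq f}M(g)$ is single-valued.
The operator $M^\ast$ preserves inclusion.
Iterating it transfinitely from the empty function, we reach $f$ with $M(f)\subseteq M^\ast(f)=f$.
\end{proof}

Dropping uniformity does not help.
For a real $p$, let $\pi^p(e)$ be the value at $0$ of the $e$th partial binary function with $\Pi^1_1(p)$ graph, in the standard enumeration.
The graph of $\pi^p$ is $\Pi^1_1(p)$, and every partial binary function with $\Pi^1_1(p)$ graph is subTuring reducible to $\pi^p$.
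We write $\pi$ for the unrelativized function.
The next proof adapts the usual cone avoidance argument for $\Sigma^1_1$ classes to partial functions.

\begin{theorem}\label{thm:no-monotone}
Let $M$ be monotone.
Suppose that $F\colon 2^\om\to 2^\om$ is $\Delta^1_1(p)$ and that $M(x)\subT F(x)$ for all $x\in 2^\om$.
Then $M(\pi^p)\subT\pi^p$.

In particular, $M(\pi)\subT\pi$ for every monotone conservative operator $M$, and no monotone Borel operator is strict.
\end{theorem}

\begin{proof}
Choose a binary $g\eqsubT M(\pi^p)$.
The set $X=\{x\in 2^\om:\pi^p\subseteq x\}$ is nonempty and $\Sigma^1_1(p)$.
By monotonicity, it is the union of the sets
\[X_e=\{x\in X:g\subseteq\Phi_e[F(x)]\}.\]
Consider the Gandy--Harrington topology, generated by the $\Sigma^1_1(p)$ sets.
It satisfies the Baire category theorem \cite{HKL90}.
The set $X$ is open, and each $X_e$ is closed in $X$, since for fixed $n$ and $v$ the condition $\Phi_e[F(x)](n)=v$ is $\Delta^1_1(p)$.
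So some $X_e$ contains a nonempty $\Sigma^1_1(p)$ set $Y$.
For $v<2$, put
\[\hat g(n)=v\iff(\forall x\in Y)\ \Phi_e[F(x)](n)=v.\]
Then $\hat g$ is a partial function with $\Pi^1_1(p)$ graph, and it extends $g$.
Hence $g\subT\pi^p$.

For the last assertions, take $F(x)$ to be $x'$ and the graph of $M(x)$, respectively.
\end{proof}

\section{The jump operator}\label{sec:jump}

\subsection{Self-reductions}

A string $u=\langle e_1,\dots,e_n\rangle$ acts on partial functions by
\[u\cdot f=\Phi_{e_1}[\cdots\Phi_{e_n}[f]\cdots].\]
Thus $\varepsilon\cdot f=f$ and $uv\cdot f=u\cdot(v\cdot f)$, and the action preserves inclusion.
The set of {\em self-reductions} of $f$ is
\[S(f)=\{u:f\subseteq u\cdot f\}.\]
It contains $\varepsilon$ and is closed under concatenation.

Suppose that we translate $f$ into an equivalent function and then back.
We obtain $u\cdot f$ for some $u\in S(f)$, and computations which got stuck with $f$ may now halt.
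This is why $K_0$ is not invariant.
However, the string $u$ is known, and we can pass it to the program as an input.

\begin{definition}
For a partial function $f$, put
\begin{align*}
H_1(f)&=\{k:(\forall u\in S(f))\ \Phi_k[f](u)\conv\},\\
H_0(f)&=\{k:(\forall u\in S(f))\ \Phi_k[u\cdot f](u)\dive\},\\
H_0^+(f)&=\{k:(\forall u\in S(f))(\exists v\in S(f))\ \Phi_k[u\cdot f](uvu)\dive\}.
\end{align*}
The {\em stable halting problem} $H(f)$ has value $1$ on $H_1(f)$, value $0$ on $H_0(f)$, and is undefined elsewhere.
The function $H^+(f)$ is defined in the same way, with $H_0^+(f)$ in place of $H_0(f)$.
\end{definition}

\begin{obs}\label{obs:sandwich}
These functions are well defined, and $H(f)\subseteq H^+(f)$.
Moreover, $K(f)\subT H(f)\subT K_0(f)$ by indices independent of $f$.
\end{obs}

\begin{proof}
Taking $u=\varepsilon$ shows that $H_0^+(f)$ is disjoint from $H_1(f)$.
Let $k\in H_0(f)$ and $u\in S(f)$.
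Then $\Phi_k[uu\cdot f](uu)\dive$ and $u\cdot f\subseteq uu\cdot f$, so $\Phi_k[u\cdot f](uu)\dive$.
Thus $v=\varepsilon$ witnesses $k\in H_0^+(f)$.

Given $e$, let $k$ be a program which ignores its input and runs program $e$ on $e$.
If $e\in\dom(K(f))$, this computation is the same for all oracles extending $f$.
So $H(f)(k)=K(f)(e)$.
Finally, for $k\in\dom(H(f))$, we have $H(f)(k)=1$ exactly when $\Phi_k[f](\varepsilon)\conv$.
\end{proof}

\subsection{Invariance}

Given an index $k$ and strings $a,b$, we can compute an index $k[a,b]$ such that, for every oracle $h$ and string $w$,
\[\Phi_{k[a,b]}[h](w)\simeq\Phi_k[a\cdot h](awb).\]

\begin{lemma}\label{lem:invariance}
Suppose that $f\subseteq a\cdot g$ and $g\subseteq b\cdot f$.
Then the map $k\mapsto k[a,b]$ sends $H_1(f)$, $H_0(f)$ and $H_0^+(f)$ into $H_1(g)$, $H_0(g)$ and $H_0^+(g)$, respectively.
\end{lemma}

\begin{proof}
Let $w\in S(g)$, and put $u=awb$.
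Then
\begin{equation}\label{eq:chain}
f\subseteq a\cdot g\subseteq aw\cdot g\subseteq u\cdot f.
\end{equation}
In particular $u\in S(f)$.
Symmetrically, $v\in S(f)$ implies $bva\in S(g)$.

If $k\in H_1(f)$, then $\Phi_k[f](u)\conv$.
By (\ref{eq:chain}), $\Phi_{k[a,b]}[g](w)\simeq\Phi_k[a\cdot g](u)$ converges.

If $k\in H_0(f)$, then $\Phi_k[u\cdot f](u)\dive$.
By (\ref{eq:chain}), $\Phi_{k[a,b]}[w\cdot g](w)\simeq\Phi_k[aw\cdot g](u)$ diverges.

If $k\in H_0^+(f)$, choose $v\in S(f)$ with $\Phi_k[u\cdot f](uvu)\dive$, and put $v'=bva\in S(g)$.
Since $a(wv'w)b=uvu$, we have
\[\Phi_{k[a,b]}[w\cdot g](wv'w)\simeq\Phi_k[aw\cdot g](uvu),\]
and this diverges by (\ref{eq:chain}).
\end{proof}

\subsection{Strictness}

The classical diagonal program asks for a prediction of its own behavior and does the opposite.
With a partial oracle, this only shows that the prediction is undefined.
Our program asks instead about one of its translations, chosen according to its input.
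The set $H_0^+(f)$ is designed so that some translation must receive an answer.

\begin{theorem}\label{thm:strict}
For every partial function $f$, we have $H^+(f)\nsubT f$.
\end{theorem}

\begin{proof}
Suppose that $H^+(f)\subseteq\Phi_d[f]$.
By the recursion theorem, there is $k$ such that, for all $h$ and $w$,
\begin{equation}\label{eq:diagonal}
\Phi_k[h](w)\conv\iff\Phi_d[h](k[w,w])\conv=0.
\end{equation}

\medskip
\noindent
{\em Case 1: $k\in H_0^+(f)$.}
Let $w\in S(f)$.
Lemma \ref{lem:invariance}, with $g=f$ and $a=b=w$, gives $k[w,w]\in H_0^+(f)$.
So $\Phi_d[f](k[w,w])=0$, and $\Phi_k[f](w)\conv$ by (\ref{eq:diagonal}).
As $w$ was arbitrary, $k\in H_1(f)$.
This is impossible, since $H_1(f)$ and $H_0^+(f)$ are disjoint.

\medskip
\noindent
{\em Case 2: $k\notin H_0^+(f)$.}
Then there is $u\in S(f)$ such that
\begin{equation}\label{eq:case2}
\Phi_k[u\cdot f](uvu)\conv\quad\mbox{for all }v\in S(f).
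\end{equation}
Put $w=uu$.
For $v\in S(f)$, we have $uvu\in S(f)$ and $wvw=u(uvu)u$.
Since $u\cdot f\subseteq w\cdot f$, it follows from (\ref{eq:case2}) that
\[\Phi_{k[w,w]}[f](v)\simeq\Phi_k[w\cdot f](wvw)\]
converges.
Thus $k[w,w]\in H_1(f)$, and so $\Phi_d[f](k[w,w])=1$.

On the other hand, (\ref{eq:case2}) with $v=\varepsilon$ says that $\Phi_k[u\cdot f](w)\conv$.
By (\ref{eq:diagonal}), $\Phi_d[u\cdot f](k[w,w])=0$.
This contradicts $f\subseteq u\cdot f$.
\end{proof}

\subsection{The jump}

We want the jump to be a small step, so we use $H^+$ only where $H$ does not suffice.

\begin{definition}
The {\em jump} of a partial function $f$ is
\[
J(f)=
\begin{cases}
H(f)&\mbox{ if }H(f)\nsubT f,\\
H^+(f)&\mbox{ otherwise.}
\end{cases}
\]
\end{definition}

\begin{theorem}\label{thm:jump}
The operator $J$ is arithmetical, uniformly invariant, uniformly inflationary, uniformly conservative, and strict.
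\end{theorem}

\begin{proof}
All quantifiers in the definition of $J$ range over numbers.

Suppose that $f\subseteq\Phi_a[g]$ and $g\subseteq\Phi_b[f]$.
By Lemma \ref{lem:invariance}, $H(f)\eqsubT H(g)$, so the same case of the definition applies to $f$ and $g$.
In either case, $k\mapsto k[\langle a\rangle,\langle b\rangle]$ reduces $J(f)$ to $J(g)$.
By symmetry, $J$ is uniformly invariant.

By Observation \ref{obs:sandwich}, $f\subT K(f)\subT H(f)\subseteq J(f)$ by fixed indices.
If $f$ is total, then $K(f)=K_0(f)=f'$.
So $H(f)\eqsubT f'$ by fixed indices, and hence $J(f)=H(f)$.
Strictness holds by definition in the first case, and by Theorem \ref{thm:strict} in the second.
\end{proof}

Let us compute the jump of the degree at which every monotone extension of the Turing jump stops.

\begin{prop}\label{prop:kleeneO}
$J(\pi)$ is subTuring equivalent to Kleene's $\mathcal{O}$.
\end{prop}

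\begin{proof}
Halting relative to $\pi$ is $\Pi^1_1$, so $H(\pi)\subT K_0(\pi)\subT\mathcal{O}$.
For the converse, consider the following $\Pi^1_1$ relation, where $v<2$:
\[R(n,u,q,v)\iff(n\in\mathcal{O}\mbox{ and }v=0)\ \mbox{ or }\ (u\cdot\pi)(q)\conv\neq v.\]
By $\Pi^1_1$ uniformization and the recursion theorem, there is a computable function $q=q(n,u)$ with the following property: $\pi(q)$ is defined exactly when some $v$ satisfies $R(n,u,q,v)$, and then $\pi(q)$ is such a $v$.
Let $k_n$ be the program which, on input $u$, queries $q(n,u)$ and halts.

If $n\in\mathcal{O}$, then $\pi(q(n,u))\conv$ for all $u$, so $k_n\in H_1(\pi)$.
Suppose that $n\notin\mathcal{O}$ and $u\in S(\pi)$.
If $(u\cdot\pi)(q(n,u))$ were defined, then $\pi(q(n,u))$ would be defined with a different value, contradicting $\pi\subseteq u\cdot\pi$.
So $k_n\in H_0(\pi)$.

Hence $H(\pi)\eqsubT\mathcal{O}$.
Total functions below $\pi$ are $\Delta^1_1$, so $\mathcal{O}\nsubT\pi$ and $J(\pi)=H(\pi)$.
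\end{proof}

\section{The uniform Martin conjecture}\label{sec:martin}

Throughout this section, we work in ${\sf ZF}+{\sf DC}+{\sf AD}$.

\subsection{Natural degrees}

A {\em cone} is a set of the form $\{z\in 2^\om:z\geq_T p\}$.
By Martin's cone theorem, every Turing invariant set contains a cone or is disjoint from one.
A countable intersection of cones contains a cone.

\begin{definition}
Let $G$ assign a partial function on $\om$ to each $z\in 2^\om$.
We call $G$ {\em natural} if it is uniformly invariant, that is, if there is $t\colon\om^2\to\om$ such that
\[y=\Phi_i[x]\mbox{ and }x=\Phi_j[y]\implies G(y)\subseteq\Phi_{t(i,j)}[G(x)].\]
We write $F\preceq G$ if $F(z)\subT G(z)$ on a cone, and $F\approx G$ if $F\preceq G\preceq F$.
We call $G$ {\em increasing} if $z\subT G(z)$ on a cone, and {\em total} if $G(z)$ is equivalent to a total function on a cone.
\end{definition}

If $G$ is natural and $M$ is a uniformly invariant operator, then $M\circ G$ is natural.
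For natural $F$ and $G$, the cone theorem shows that $F\not\preceq G$ means $F(z)\nsubT G(z)$ on a cone.

\begin{theorem}\label{thm:martin}
\leavevmode
\begin{enumerate}
\item If $G$ is natural and not increasing, then there is a partial function $c$ such that $G(z)\subseteq c$ on a cone.
\item The increasing natural functions are prewellordered by $\preceq$.
\item The immediate successor of an increasing natural function $G$ is $J\circ G$.
\item An increasing natural function $G$ is either total or satisfies $K\circ G\approx G$.
The second alternative occurs only at limit ranks of uncountable cofinality.
\end{enumerate}
\end{theorem}

The next lemma and the proof of (1) follow Bard's arguments for the Turing degrees \cite{Bar20}.

\begin{lemma}\label{lem:bard}
If $G$ is natural, then $t$ can be chosen computable.
\end{lemma}

\begin{proof}
Let $\Theta$ be the functional sending $0^i10^j1\fr x$ to $0^j10^i1\fr\Phi_i[x]$.
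If $y=\Phi_i[x]$ and $x=\Phi_j[y]$, then $\Theta$ interchanges $0^i10^j1\fr x$ and $0^j10^i1\fr y$.
So we can pass from $x$ to $y$ by adding leading bits, applying $\Theta$, and deleting leading bits.
Each step is a Turing equivalence via one of five fixed pairs of indices, and the list of steps is computable from $(i,j)$.
Compose the corresponding reductions.
\end{proof}

\begin{proof}[Proof (Theorem \ref{thm:martin} (1))]
The union of the graphs of $G(y)$, for $y\equiv_Tz$, depends only on the degree of $z$.
So it is a fixed set $c\subseteq\om^2$ on a cone.
If $c$ is single-valued, we are done.

Otherwise, for each $z$ in the cone, there are $n$ and $y_0,y_1\equiv_Tz$ such that $G(y_0)(n)$ and $G(y_1)(n)$ are defined and different.
Since $y_0\neq y_1$, a single program computes $z$ from both.
Hence indices for $y_{z(m)}\equiv_Tz$ are computable from $m$.
By Lemma \ref{lem:bard}, $G(z)$ computes $m\mapsto G(y_{z(m)})(n)$, and therefore computes $z$.
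So $G$ is increasing.
\end{proof}

From now on, we use Lemma \ref{lem:bard} without mention.

\subsection{Games}

We first adapt Steel's game \cite{Ste82} to partial functions.

\begin{lemma}\label{lem:game}
Let $P$ and $Q$ assign a partial binary function to each $z\in 2^\om$.
There is a real $\sigma$ for which one of the following holds.
\begin{enumerate}
\item[(a)] For all $z\geq_T\sigma$ and $n$, we can find $y\equiv_Tz$ and $m$ such that $Q(y)(m)=P(z)(n)$ whenever $P(z)(n)\conv$.
\item[(b)] There is a fixed $n$ such that, for all $z\geq_T\sigma$ and $m$, we can find $x\equiv_Tz$ with $P(x)(n)\conv$, and with $P(x)(n)=1-Q(z)(m)$ whenever $Q(z)(m)\conv$.
\end{enumerate}
Here, ``find'' means that one algorithm with oracle $z$, given the input number and an index of $\sigma\leq_Tz$, outputs a pair of indices for the equivalence and, in {\rm (a)}, the number $m$.
\end{lemma}

\begin{proof}
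Player I plays $\langle n,i\rangle$, and Player II plays $\langle m,j\rangle$.
Then they alternately play the bits of reals $x$ and $y$, respectively.
Player I loses if $\Phi_i[x]\neq y$.
Otherwise, Player II loses if $\Phi_j[y]\neq x$.
If both equations hold, Player II wins exactly when $P(x)(n)\dive$ or $P(x)(n)=Q(y)(m)$.

Suppose that $\sigma$ is a winning strategy for II, and let $z\geq_T\sigma$.
Given $n$, the recursion theorem provides $i$ such that $\Phi_i[z]$ is the real $y$ which $\sigma$ plays against $\langle n,i\rangle$ and $z$.
Player I has then obeyed his rule.
So the first move $\langle m,j\rangle$ of $\sigma$ gives (a).

Suppose that $\sigma$ is a winning strategy for I, with first move $\langle n,i\rangle$.
Given $m$, find $j$ such that $\Phi_j[z]$ is the real $x$ which $\sigma$ plays against $\langle m,j\rangle$ and $z$.
This gives (b).
\end{proof}

A {\em predicate} is a partial function $A\pcolon\om^\om\to 2$.
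We put $\neg A=1-A$ and $(\bigoplus_iA_i)(i\fr y)=A_i(y)$.
We write $A\leq_WB$ if $A\subseteq B\circ\theta$ for some continuous $\theta\colon\om^\om\to\om^\om$.
A total predicate $C$ is {\em selfdual} if $C\leq_W\neg C$.

\begin{fact}[Wadge, Martin--Monk, Steel--Van Wesep; see \cite{VW78}]\label{fact:wadge}
Total predicates have ordinal ranks such that $|C|\leq|D|$ exactly when $C\leq_WD$ or $C\leq_W\neg D$.
Every selfdual total predicate is Wadge equivalent to a countable join of nonselfdual total predicates of smaller rank.
\end{fact}

It follows that if $E$ is total and nonselfdual, and $C$ is total with $C\leq_WE$ and $C\leq_W\neg E$, then $|C|<|E|$.

A map $h\colon\om^\om\to\om^\om$ is a {\em contraction} if, for all $n$, the first $n+1$ values of $h(y)$ depend only on the first $n$ values of $y$.
Wadge's lemma takes the following form for partial predicates.

\begin{lemma}\label{lem:wadge}
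For predicates $A$ and $B$, either $A\subseteq B\circ h$ for some contraction $h$, or there is a continuous $\theta$ such that $A\circ\theta$ is a total extension of $\neg B$.
\end{lemma}

\begin{proof}
Players I and II alternately play the values of $x$ and $y$, respectively.
Player I wins if $A(y)\dive$ or $A(y)=B(x)$.
A winning strategy for I gives $h$, and one for II gives $\theta$.
\end{proof}

\subsection{Traces}

Predicates give rise to natural functions.
Put $A^z(e)=A(\Phi_e[z])$ when $\Phi_e[z]$ is total and belongs to $\dom(A)$, and leave $A^z(e)$ undefined otherwise.
The {\em trace} of $A$ is the function
\[T_A(z)=z\oplus A^z.\]
From an index of $y\leq_Tz$, we can compute an index of $T_A(y)\subT T_A(z)$.
We express this by saying that traces are {\em uniformly order preserving}.
In particular, they are natural and increasing.
Clearly $T_{\neg A}\approx T_A$, and $A\leq_WB$ implies $T_A\preceq T_B$.
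Also, the trace of $\bigoplus_iA_i$ at $z$ is equivalent to $z\oplus\bigoplus_iA_i^z$.

The next proof uses the device of allowing a player to pass, as in \cite{KiMo18}.

\begin{lemma}\label{lem:total-trace}
If $C$ is a total predicate, then $T_C$ is total.
\end{lemma}

\begin{proof}
First let $C$ be nonselfdual.
For $p\in\om^\om$, obtain $p^-$ by deleting the zeros of $p$ and subtracting $1$ from the other entries.
Put $C^\ast(p)=C(p^-)$ when $p^-$ is infinite.
If $\theta$ is continuous and $C^\ast\circ\theta$ is total, then $y\mapsto\theta(y)^-$ is continuous, so $C^\ast\circ\theta\neq\neg C$.
By Lemma \ref{lem:wadge}, $C^\ast\subseteq C\circ h$ for some continuous $h$.

Let $z$ compute a code of $h$.
Uniformly in $e$, it computes a sequence $p_e\in\om^\om$ such that $p_e^-=\Phi_e[z]$ whenever $\Phi_e[z]$ is total: write zeros while waiting for the next value.
Then $e\mapsto C(h(p_e))$ is a total extension of $C^z$ which is reducible to $T_C(z)$.
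Its join with $z$ is equivalent to $T_C(z)$.

If $C$ is selfdual, replace it by a join of nonselfdual predicates $C_i$.
Apply the same construction to all $C_i$ at once, on the cone above the sequence of the corresponding maps $h_i$.
\end{proof}

\subsection{Well-ordering}

Fix an increasing natural function $G$, and put
\[\D_G=\{A:T_A\preceq G\}.\]
This class of predicates is closed under negation and closed downward under $\leq_W$.

Let $U(z)(m)=\Phi_m[G(z)](m)$ when this value is $0$ or $1$, and leave it undefined otherwise.
Then $U(z)\eqsubT G(z)$ by fixed indices, so $U$ is natural.
By the usual diagonal argument, no total extension of $U(z)$ is reducible to $G(z)$.

Say that a predicate $A$ {\em diagonalizes} $G$ if there are a real $\sigma$ and a continuous map $\theta\colon\om\times 2^\om\to\dom(A)$ such that
\begin{equation}\label{eq:diagonalize}
A(\theta(m,w))=1-U(\sigma\oplus w)(m)\quad\mbox{whenever }U(\sigma\oplus w)(m)\conv.
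\end{equation}
We regard a total binary function on $\om^k\times 2^\om$ as a total predicate, by composing it with a computable retraction of $\om^\om$ onto this space.

\begin{lemma}\label{lem:diagonalize}
A predicate lies outside $\D_G$ if and only if it diagonalizes $G$.
Moreover, $\D_G$ is closed under countable joins.
\end{lemma}

\begin{proof}
Assume (\ref{eq:diagonalize}), and let $w$ compute $\sigma$ and a code of $\theta$.
Then $T_A(w)$ computes a total extension of $U(\sigma\oplus w)$.
Since $G(\sigma\oplus w)\eqsubT G(w)$, we get $T_A(w)\nsubT G(w)$.
So $A\notin\D_G$.

For the remaining assertions, it suffices to show that if $\bigoplus_iA_i\notin\D_G$, then some $A_i$ diagonalizes $G$.
Apply Lemma \ref{lem:game} to $P(z)(\langle i,e\rangle)=A_i^z(e)$ and $Q=U$.
Alternative (a) would give $P(z)\subT z\oplus G(z)$ on a cone, and hence $\bigoplus_iA_i\in\D_G$.
So (b) holds, with a fixed number $\langle i,e\rangle$.
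Apply it to $z=\sigma\oplus w$, with a fixed index of $\sigma\leq_Tz$.
The resulting real $x(m,w)$ depends continuously on $(m,w)$, and $A_i^{x(m,w)}(e)$ is always defined.
Therefore $\theta(m,w)=\Phi_e[x(m,w)]$ witnesses that $A_i$ diagonalizes $G$.
\end{proof}

There is a total predicate outside $\D_G$: put $C(m,w)=0$ if $U(0^\om\oplus w)(m)=1$, and $C(m,w)=1$ otherwise.
Let $\rho(G)$ be the least rank of such a predicate.
Call a total predicate {\em critical for $G$} if it has rank $\rho(G)$.
Thus a total predicate $C$ belongs to $\D_G$ exactly when $|C|<\rho(G)$.

For a total predicate $E$, define
\[
\Psi_E(a\oplus b)=
\begin{cases}
E(a)&\mbox{ if }E(a)\neq E(b),\\
\dive&\mbox{ otherwise.}
\end{cases}
\]
When $E$ is $\Pi^1_1$-complete, this is essentially the fixed point of $K$ found in \cite{KN24}.
We now show that every increasing natural function arises from this construction.

\begin{prop}\label{prop:representation}
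Let $E$ be critical for $G$.
Then $G\approx T_{\Psi_E}$, and no total extension of $\Psi_E$ belongs to $\D_G$.
Every $A\in\D_G$ satisfies $A\subseteq\Psi_E\circ h$ for some contraction $h$.
\end{prop}

\begin{proof}
Since $\D_G$ is closed under countable joins, $E$ is nonselfdual by Fact \ref{fact:wadge}.

Suppose that $\Psi_E$ diagonalizes $G$ via $\theta$.
Then $C=\Psi_E\circ\theta$ is total and diagonalizes $G$.
The two halves of $\theta$ reduce $C$ to $E$ and to $\neg E$, so $|C|<|E|$.
This contradicts the choice of $E$.
Hence $\Psi_E\in\D_G$.

Next, $E$ diagonalizes $G$, say via $\sigma$ and $\theta$.
From $m$, compute an index $\bar m$ with $U(z)(\bar m)\simeq 1-U(z)(m)$ for all $z$.
Put $\eta(m,w)=\theta(m,w)\oplus\theta(\bar m,w)$.
Then
\[\Psi_E(\eta(m,w))=1-U(\sigma\oplus w)(m)\quad\mbox{whenever }U(\sigma\oplus w)(m)\conv.\]
This shows that $G\preceq T_{\Psi_E}$.
It also shows that every total extension of $\Psi_E$ diagonalizes $G$.

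Finally, let $A\in\D_G$.
No predicate $A\circ\theta$ with $\theta$ continuous can be a total extension of $\neg\Psi_E$, since its negation belongs to $\D_G$.
So Lemma \ref{lem:wadge} gives the contraction.
\end{proof}

\begin{proof}[Proof (Theorem \ref{thm:martin} (2))]
We claim that $F\preceq G$ if and only if $\rho(F)\leq\rho(G)$.
If $F\preceq G$, then $\D_F\subseteq\D_G$, so $\rho(F)\leq\rho(G)$.
Conversely, let $D$ and $E$ be critical for $F$ and $G$, with $|D|\leq|E|$.
A reduction of $D$ to $E$ or to $\neg E$, applied to both halves, reduces $\Psi_D$ to $\Psi_E$ or to $\Psi_{\neg E}$.
Since $\Psi_{\neg E}(a\oplus b)\simeq\Psi_E(b\oplus a)$, we get $\Psi_D\leq_W\Psi_E$.
By Proposition \ref{prop:representation}, $F\preceq G$.
\end{proof}

\begin{cor}\label{cor:successor}
If $E$ is critical for $G$, then $T_E$ is the immediate successor of $G$.
\end{cor}

\begin{proof}
We have $T_E\not\preceq G$.
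If $F$ is increasing and natural and $F\not\preceq G$, then $|E|<\rho(F)$, so $T_E\preceq F$.
\end{proof}

\subsection{Successors}

Let $E$ be critical for $G$, and write $\Psi=\Psi_E$.
Our aim is to show that $H\circ G\approx T_E$.
Since $H$ is invariant, we may assume that $G=T_\Psi$.
In particular, $G$ is uniformly order preserving.

\begin{lemma}\label{lem:upper}
$H\circ G\preceq T_E$.
\end{lemma}

\begin{proof}
We first show that $T_E(z)$ computes a total extension of $K(G(z))$ on a cone.
Apply Lemma \ref{lem:game} with $Q=K\circ G$, once to $P(z)=E^z$ and once to $P(z)=(\neg E)^z$.
Suppose that (a) holds both times.
Then, for $z$ in a cone and $n\in\dom(E^z)$, we can find two computations with oracle $G(z)$ which never get stuck, by (\ref{eq:K}).
The first halts exactly when $E^z(n)=1$, and the second exactly when $E^z(n)=0$.
Running them in alternation shows that $E\in\D_G$, which is false.
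So (b) holds at least once, and this gives the total extension.

Next, we choose a member of the degree of $G(z)$ with a simple domain.
Take $h$ and $p_e$ as in the proof of Lemma \ref{lem:total-trace} for $E$, and let $z$ compute $h$.
Put
\[f_0(\langle a,b\rangle)\simeq\Psi(h(p_a)\oplus h(p_b)),\qquad f=z\oplus f_0.\]
Clearly $f\subT T_\Psi(z)$.
The converse also holds, since $E(h(p_e))=E(\Phi_e[z])$ whenever $\Phi_e[z]$ is total.
All $p_e$ are total, so $T_E(z)$ decides $\dom(f)$ and computes $f$.
By (\ref{eq:K}), on a cone it also computes a total binary extension $\kappa$ of $K(f)$.

We can now compute $K_0(f)(e)$ from $T_E(z)$.
If $\kappa(e)=0$, then $\Phi_e[f](e)$ does not halt.
If $\kappa(e)=1$, then it either halts or gets stuck after finitely many steps.
We simulate it, testing each query for membership in $\dom(f)$, until one of these happens.
Hence, by Observation \ref{obs:sandwich},
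\[H(G(z))\eqsubT H(f)\subT K_0(f)\subT T_E(z).\qedhere\]
\end{proof}

For the other direction, we need to know that the domains of extensions of $\Psi$ cannot be too large.
The following argument is taken from Steel's proof of the separation theorem \cite{Ste81}.

\begin{lemma}\label{lem:cover}
If $B_1,B_2\in\D_G$ both extend $\Psi$, then $\dom(B_1)\cup\dom(B_2)\neq\om^\om$.
\end{lemma}

\begin{proof}
Suppose otherwise, and put $B_0=\neg\Psi$.
By Proposition \ref{prop:representation}, there are contractions $h_i$ with $B_i\subseteq\Psi\circ h_i$ for $i<3$.
For $a\in 3^\om$, put
\[y_a=\lim_{n\to\infty}h_{a(0)}\circ\dots\circ h_{a(n)}(0^\om).\]
Then $y_{i\fr a}=h_i(y_a)$.
Let $N=\{a:\Psi(y_a)\conv\}$.
We have the following two properties.
\begin{enumerate}
\item[(i)] If $a\in N$, then $i\fr a\in N$ for all $i<3$.
Prefixing $0$ reverses the value $\Psi(y_a)$, and prefixing $1$ or $2$ preserves it.
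\item[(ii)] For every $a$, at least one of $1\fr a$ and $2\fr a$ belongs to $N$.
\end{enumerate}

All sets have the Baire property.
Suppose that the complement of $N$ is comeager above some string $s$.
By (i), $s\fr a\notin N$ implies $a\notin N$, so $N$ is meager.
Then some $a$ violates (ii).
Hence $N$ is comeager.

It follows that there are $s$ and $v$ such that $\Psi(y_{s\fr a})=v$ for comeager many $a$.
Choose $a\in N$ with $\Psi(y_{s\fr 0\fr a})=\Psi(y_{s\fr 1\fr a})=v$.
By (i), these two values are opposite, a contradiction.
\end{proof}

\begin{lemma}\label{lem:lower}
$T_E\preceq H\circ G$.
\end{lemma}

\begin{proof}
For each $D\in\{E,\neg E\}$, consider the following game.
Player I plays $\langle u,i,n\rangle$, and Player II plays a number $k$.
Then they alternately play the values of $x\in 2^\om$ and $y\in\om^\om$, respectively.
Player I loses unless
\[\Phi_i[x]=y,\qquad u\in S(G(x)),\qquad D^x(n)\conv.\]
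If these conditions hold, Player II wins exactly when
\[\big(D^x(n)=1\mbox{ and }\Phi_k[G(x)](0)\conv\big)\ \mbox{ or }\ \big(D^x(n)=0\mbox{ and }\Phi_k[u\cdot G(x)](0)\dive\big).\]

\medskip
\noindent
{\em Case 1: Player II has a winning strategy $\sigma$ for some $D$.}
Let $z\geq_T\sigma$.
Given $u$ and $n$, use the recursion theorem to find $i$ such that $\Phi_i[z]$ is the real which $\sigma$ plays against $\langle u,i,n\rangle$ and $z$.
Let $k(u,n)$ be the first move of $\sigma$ in this play.
This is a total $z$-computable function.

Let $k_n$ be the following program.
On input $u$, it computes $k(u,n)$, using the left half of its oracle as $z$.
It then runs program $k(u,n)$ on input $0$.
This works as intended with every oracle extending $G(z)=z\oplus\Psi^z$.
Since $\sigma$ wins, $D^z(n)=1$ implies $k_n\in H_1(G(z))$, and $D^z(n)=0$ implies $k_n\in H_0(G(z))$.
So $D^z\subT H(G(z))$.
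Since also $z\subT H(G(z))$, the lemma follows.

\medskip
\noindent
{\em Case 2: Player I has a winning strategy for both choices of $D$.}
We show that this is impossible.
Fix $D$, and let $\langle u,i,n\rangle$ be the first move of the strategy.
Let $k$ be the program which queries position $i$ of the right half of its oracle, and outputs the minimum of the answer and $1$.
For $y\in\om^\om$, let $x_y$ be the real which the strategy plays against $k$ and $y$.
Since $\Phi_i[x_y]=y$, we have $\Phi_k[G(x_y)](0)\simeq\Psi(y)$.
Define
\[B_D(y)\simeq\Phi_k[u\cdot G(x_y)](0),\qquad\alpha_D(y)=\Phi_n[x_y].\]
The predicate $B_D$ extends $\Psi$, because $u\in S(G(x_y))$.
It belongs to $\D_G$, because $y\mapsto x_y$ is continuous and $G$ is uniformly order preserving.
The map $\alpha_D$ is total and continuous.
Since Player I wins,
\begin{equation}\label{eq:test}
\Psi(y)\conv\implies D(\alpha_D(y))=0,\qquad B_D(y)\dive\implies D(\alpha_D(y))=1.
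\end{equation}

We combine the two choices of $D$.
By Proposition \ref{prop:representation}, choose a continuous $h$ with $B_E\subseteq\Psi\circ h$.
Put $B_1=B_{\neg E}\circ h\in\D_G$, so that
\[\Psi\subseteq B_E\subseteq\Psi\circ h\subseteq B_1.\]
Put $\gamma(y)=\alpha_E(y)\oplus\alpha_{\neg E}(h(y))$.
If $\Psi(y)\conv$, then also $\Psi(h(y))\conv$, and (\ref{eq:test}) gives $\Psi(\gamma(y))=0$.
If $B_1(y)\dive$, then $B_E(y)\dive$ and $B_{\neg E}(h(y))\dive$, and (\ref{eq:test}) gives $\Psi(\gamma(y))=1$.
Now define
\[
B_2(y)\simeq
\begin{cases}
\Psi(y)&\mbox{ if }\Psi(\gamma(y))=0,\\
0&\mbox{ if }\Psi(\gamma(y))=1,\\
\dive&\mbox{ otherwise.}
\end{cases}
\]
This predicate is computed by at most two successive queries to $\Psi$, so $B_2\in\D_G$.
It extends $\Psi$, and it is defined wherever $B_1$ is not.
This contradicts Lemma \ref{lem:cover}.
\end{proof}

\begin{proof}[Proof (Theorem \ref{thm:martin} (3))]
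By Lemmas \ref{lem:upper} and \ref{lem:lower}, $H\circ G\approx T_E$.
In particular, $H(G(z))\nsubT G(z)$ on a cone, and $J(G(z))=H(G(z))$ on this cone.
Now apply Corollary \ref{cor:successor}.
\end{proof}

So the action of $J$ on natural degrees is characterized by a minimality property.

\begin{cor}
Let $M$ be any uniformly invariant, inflationary, strict operator.
Then $J\circ G\preceq M\circ G$ for every increasing natural function $G$.
\end{cor}

\subsection{Nontotal degrees}

It remains to describe the natural degrees which are not Turing degrees.

\begin{proof}[Proof (Theorem \ref{thm:martin} (4))]
By Proposition \ref{prop:representation}, we may assume that $G$ is uniformly order preserving.
Suppose that $K\circ G\not\preceq G$.
Then alternative (b) of Lemma \ref{lem:game} holds for $P=K\circ G$ and $Q=U$.
This gives $\sigma$, $n$, and a continuous map $(m,w)\mapsto x(m,w)$ such that, for each $w$, the function
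\begin{equation}\label{eq:extension}
m\mapsto 1-K(G(x(m,w)))(n)
\end{equation}
is a total extension of $U(\sigma\oplus w)$.

Put $C(s,m,w)=1$ if $\Phi_n[G(x(m,w))](n)$ halts within $s$ steps, and $C(s,m,w)=0$ otherwise.
These computations never get stuck, and $G$ is uniformly order preserving, so $T_C\preceq G$.
On the other hand, $K(T_C(w))$ computes (\ref{eq:extension}), so $K\circ T_C\not\preceq G$.
Hence $J\circ T_C\not\preceq G$.
By (2) and (3), $G\approx T_C$, which is total by Lemma \ref{lem:total-trace}.

The least increasing natural function is $z\mapsto z$, which is total.
Successors are total by Corollary \ref{cor:successor} and Lemma \ref{lem:total-trace}.
Finally, suppose that $G$ is the supremum of a strictly increasing sequence $(G_i)_{i\in\om}$.
Let $E_i$ be critical for $G_i$, and put $C=\bigoplus_iE_i$.
Then $C\in\D_G$ by Lemma \ref{lem:diagonalize}, and $T_C$ lies above every $G_i$.
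So $G\approx T_C$ is total.
\end{proof}

\begin{remark}
By (3) and the last paragraph of the proof, the first $\om_1$ members of the hierarchy are the iterated Turing jumps $z\mapsto z^{(\alpha)}$.
The trace of each Borel set lies below one of them.
Now consider $z\mapsto\pi^z$.
It bounds the trace of every Borel set, but not that of a $\Pi^1_1$-complete set, which has the least rank among non-Borel sets.
So $z\mapsto\pi^z$ has rank $\om_1$, and it is the first nontotal member.
Its successor is the hyperjump, in agreement with Proposition \ref{prop:kleeneO}.
Thus the hyperjump, which sits at a limit rank among the natural Turing degrees, is a jump in the subTuring degrees.
\end{remark}

We do not know whether the second case in the definition of $J$ is ever needed.

\begin{question}
Is the stable halting problem $H$ itself strict?
\end{question}

As in the Turing degrees, our classification depends on uniformity.

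\begin{question}
Do parts {\rm (2)} and {\rm (3)} of Theorem \ref{thm:martin} hold for all increasing functions $G$ such that $x\equiv_Ty$ implies $G(x)\eqsubT G(y)$?
\end{question}

\end{document}
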